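\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact $\tan\beta$ dependence and NNLL threshold corrections\\ in stop-chargino production at LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study associated stop-chargino production in the MSSM without choosing benchmark points. With the gluino decoupled, each rate is, to all orders in QCD, a coupling factor times a kernel independent of the mixing parameters. For arbitrary masses, CP phases and $\tan\beta$ we find the exact set of values that the four coupling factors can take. One rate can be blind to $\tan\beta$ in a wide, explicit window. The four rates fix $\tan\beta$ up to at most a twofold ambiguity, which the chargino helicity removes. We also compute the one-loop hard coefficient of the kernel at threshold in closed form. This gives the threshold resummation at NNLL accuracy and all the logarithmic terms of the NNLO cross section at threshold.
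\end{abstract}

\maketitle

\section{Introduction}

A heavy coloured particle produced in pairs reveals mainly its mass and spin. Single production also involves its electroweak couplings, as the measurement of $V_{tb}$ from single top events shows. For the stop, this role can be played by
\be
b\,g\to\tilde t_a\,\chi^-_i,\qquad a,i=1,2 .
\ee
Beccaria, Macorini, Panizzi, Renard and Verzegnassi~\cite{source} evaluated the Born rate at several mSUGRA points. They found a sizable variation with $\tan\beta$ and suggested that the process might measure this parameter.

The NLO SUSY-QCD corrections were computed in~\cite{jin} and the one-loop electroweak corrections, of a few percent, in~\cite{ew}. Flavour violation was considered in~\cite{bozzi} and the observability at high luminosity in~\cite{hikasa}. For the related squark-electroweakino processes, the highest accuracy known to us is NLO+NLL~\cite{fiaschi}.

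The closest study of the parameter dependence is Ref.~\cite{ew}. Its scans at fixed masses show that the rate nearly vanishes for some stop mixing angle. Its authors conclude that a determination of $\tan\beta$ could be ambiguous unless the rate exceeds some threshold value. We know of no general solution of this inverse problem.

The aim of this paper is twofold. First, we solve the inverse problem at lowest electroweak order, by giving necessary and sufficient conditions for one, two or four rates to be compatible with a given $\tan\beta$. We borrow the inversion of the chargino mass matrix, and the idea of unitarity sum rules, from $e^+e^-$ studies~\cite{choi,kneur}. The same couplings were used in~\cite{rolb} to study stop mixing through decays. Second, we take the QCD prediction at the production threshold to NNLL accuracy. The general formalism is that of~\cite{bfs,cms,bcfms}, and our contribution is the process-dependent one-loop coefficient that it requires.

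Sec.~II is devoted to the structure of the cross section and Sec.~III to its $\tan\beta$ dependence. Sec.~IV contains a short discussion. The Born helicity kernels are given in Appendix~A and the one-loop calculation in Appendix~B.

\section{Kinematics and QCD structure of the process}

We neglect squark flavour mixing and sparticle widths, set $V_{tb}=1$, and keep $m_b$ only in the Yukawa coupling. The $b\tilde t_a\chi_i$ vertex is $A^L_{ai}P_L+A^R_{ai}P_R$, with~\cite{jin}
\be
A^L_{ai}=-g\,R_{aL}V^*_{i1}+y_t\,R_{aR}V^*_{i2},\qquad
A^R_{ai}=y_b\,R_{aL}U_{i2},
\label{eq:A}
\ee
\be
y_t=\frac{h_t}{\sin\beta},\qquad y_b=\frac{h_b}{\cos\beta}.
\label{eq:y}
\ee
At tree level $g=e/s_W$ and $h_q=g\,m_q/(\sqrt2M_W)$. We assume $h_t\ge g$, as is the case, and $\tan\beta\ge1$. The unitary matrix $R$ diagonalizes the stop mass matrix, and
\be
U^*XV^\dagger={\rm diag}(m_1,m_2),\qquad
X=\begin{pmatrix}M_2&\sqrt2M_W\sin\beta\\ \sqrt2M_W\cos\beta&\mu\end{pmatrix},\qquad m_1<m_2 .
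\ee

By QCD corrections we mean those generated by the gluon couplings of quarks, squarks and gluons. The gluino is taken to be heavy and integrated out. Electroweak gauge invariance allows only the three renormalizable couplings in Eq.~(\ref{eq:A}). Up to inverse powers of its mass, the gluino therefore only shifts the values of $g,y_t,y_b$~\cite{carena,guasch}. We treat these as $\overline{\rm MS}$ couplings, which run with a common QCD factor. Quartic squark couplings are left out; at one loop they only renormalize the stop mass matrix. Resonant stop pair production is counted separately, as in~\cite{jin}.

Consider now the amplitude for $\tilde t_a\chi_i^-$ plus any number of massless partons, at first order in the vertex~(\ref{eq:A}) and at any order in QCD. Gluons do not change $a$ or $i$, so only $A^L_{ai}$ and $A^R_{ai}$ enter. Gluons also conserve helicity along massless quark lines. The $A^L$ vertex changes the net number of left-handed $b$ quarks by one unit, and the $A^R$ vertex that of right-handed ones. The two thus feed different helicity configurations and do not interfere. Finally, parity exchanges them and reverses the chargino helicity.

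For unpolarized protons and parity-even cuts, the rates for chargino helicity $\pm\frac12$ are therefore
\be
\sigma^\pm_{ai}=K^\pm_{ai}|A^L_{ai}|^2+K^\mp_{ai}|A^R_{ai}|^2 .
\label{eq:hel}
\ee
Their sum is
\be
\sigma_{ai}=K_{ai}\,G_{ai},\qquad K_{ai}=K^+_{ai}+K^-_{ai},\qquad G_{ai}=|A^L_{ai}|^2+|A^R_{ai}|^2 .
\label{eq:fact}
\ee
The kernels depend on the masses, $\alpha_s$, the parton densities and the cuts, but not on $R,U,V$ or $\beta$. The familiar Born factorization thus survives to all orders. At fixed masses, the unpolarized production distributions carry no electroweak information beyond the four numbers $G_{ai}$.

We next determine the kernel near threshold. Let $s$ be the squared partonic c.m. energy, and define
\be
M=m_{\tilde t_a}+m_i,\qquad r=\frac{m_i}{m_{\tilde t_a}},\qquad x=1-\frac{M^2}{s},\qquad
\hat\sigma_N=\int_0^1dx\,(1-x)^{N-1}\hat\sigma_{bg}.
\ee
We write $\bar N=Ne^{\gamma_E}$, $a_s=\alpha_s/4\pi$ with five flavours, and $C_\Sigma=C_F+C_A$.

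We use the following result of~\cite{bfs}. For $S$-wave production of two heavy particles, the cross section at $x\to0$ factorizes into a hard function, a potential function and a soft function. The hard function is the squared threshold amplitude with its infrared poles subtracted in the $\overline{\rm MS}$ scheme. The soft function depends only on the colours of the incoming partons and on the total colour of the pair.

The chargino is colourless, so here there is no potential, and the potential function reduces to the Born phase space. For a triplet produced by a quark and a gluon, the soft function in moment space obeys
\be
\tilde s=1+a_s\left[C_\Sigma\Big(L^2+\frac{\pi^2}{6}\Big)-2C_F(L-2)\right]+\dots,\qquad
\frac{d\ln\tilde s}{d\ln\bar\mu}=-C_\Sigma\gamma_{\rm c}L-2\gamma_W ,
\label{eq:soft}
\ee
where $L=\ln[M^2/(\bar N^2\bar\mu^2)]$ and $\bar\mu$ is the scale. For our colour assignment the known anomalous dimensions~\cite{bfs,cms,bnx,bn} are
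\ba
\gamma_{\rm c}&=&4a_s+4\Big(\frac{151}{9}-\pi^2\Big)a_s^2+\dots,\\
\gamma_W&=&-\frac83\,a_s+\Big(166\zeta_3+\frac{443\pi^2}{54}-\frac{14444}{81}\Big)a_s^2+\dots
\ea

The missing ingredient is the hard function. Normalized to its Born value, it is $1+a_s h(r)$ at $\bar\mu=M$. In Appendix~B we obtain
\ba
h(r)&=&C_F\left[-6-\frac{\pi^2}{6}+8\ln(1+r)+4\,\frac{1-r}{r}\ln|1-r^2|-4\Li(-r)\right]\nonumber\\
&&+\,C_A\left[2+\frac{7\pi^2}{6}\right]+\frac{2C_F-C_A}{1+r}\left[\frac{\pi^2}{3}+4\,{\rm Re}\,\Li(r)\right].
\label{eq:h}
\ea
We take the renormalization and factorization scales equal to $M$, and evolve $\tilde s$ from $M/\bar N$ to $M$. This gives
\ba
\frac{\hat\sigma_N}{\hat\sigma_N^{Born}}&=&\big[1+a_s(M)\,h(r)\big]\big[1+a_s(M/\bar N)\,s_1\big]\nonumber\\
&&\times\exp\left\{-\int_{M/\bar N}^{M}\frac{d\bar\mu}{\bar\mu}
\left[C_\Sigma\gamma_{\rm c}\ln\frac{M^2}{\bar N^2\bar\mu^2}+2\gamma_W\right]\right\},
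\label{eq:nnll}
\ea
where $s_1=C_\Sigma\pi^2/6+4C_F$. With the three-loop $\gamma_{\rm c}$ of~\cite{mvv} and the three-loop running coupling, this is the NNLL cross section. It holds for large $N$ at fixed $r>0$.

To expand it, set $L=-2\ln\bar N$, $c_1=h(r)+s_1$ and $\beta_0=23/3$. By Eq.~(\ref{eq:soft}), the $a_s^2$ coefficient of $\ln\tilde s$ is, up to a constant,
\[
-\tfrac13\beta_0C_\Sigma L^3+\big(\tfrac14C_\Sigma\gamma_{\rm c}^{(2)}+\beta_0C_F\big)L^2+\big(\gamma_W^{(2)}-\beta_0s_1\big)L ,
\]
where $\gamma^{(2)}$ denotes the coefficient of $a_s^2$. Hence
\ba
\frac{\hat\sigma_N}{\hat\sigma_N^{Born}}&=&1+a_s\left[\frac{13}{3}L^2-\frac83L+c_1\right]\nonumber\\
&&+\,a_s^2\bigg[\frac{169}{18}L^4-\frac{611}{27}L^3+\Big(\frac{2335}{27}-\frac{13\pi^2}{3}+\frac{13}{3}c_1\Big)L^2\nonumber\\
&&\qquad+\Big(166\zeta_3+\frac{8\pi^2}{3}-\frac{17756}{81}-\frac83c_1\Big)L+O(1)\bigg]+O(a_s^3),
\label{eq:nnlo}
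\ea
up to terms that vanish as $N\to\infty$.

The new constant is not small. One has $c_1\simeq41.7$ for $r\to0$ and $c_1\simeq52.9$ for $r=1$, so that $a_sc_1$ is $30\%$ and $38\%$ respectively at $\alpha_s=0.09$. Eqs.~(\ref{eq:h})--(\ref{eq:nnlo}) also apply to light-flavour squark-electroweakino production with a decoupled gluino. They refer to the production threshold, whereas Ref.~\cite{fiaschi} resums at fixed invariant mass of the pair.

\section{Physical observables}

Suppose that the two stop masses and the two chargino masses are known. Each measured rate then gives one number $G_{ai}=\sigma_{ai}/K_{ai}$, and we evolve these to a common scale. We ask which values they can take at a given $\tan\beta$.

The three independent entries of the Hermitian stop mass matrix contain independent soft parameters. At fixed eigenvalues, $R$ is therefore an arbitrary unitary matrix. We do not impose constraints from other observables, such as the Higgs mass; they would select a subset of the regions found below.

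The chargino mixing is more restricted~\cite{choi,kneur}. Define
\be
v=|V_{12}|^2,\qquad u=|U_{12}|^2,\qquad \Delta=m_2^2-m_1^2,\qquad \Sigma=m_1^2+m_2^2-2M_W^2 .
\ee
The $11$ entries of $X^\dagger X$ and $XX^\dagger$ give
\[
|M_2|^2+2M_W^2\cos^2\beta=m_1^2+\Delta v,\qquad |M_2|^2+2M_W^2\sin^2\beta=m_1^2+\Delta u ,
\]
and the trace gives $|M_2|^2+|\mu|^2=\Sigma\ge0$. With $z=1-u-v$ it follows that
\be
u=v+\delta,\qquad\delta=-\frac{2M_W^2\cos2\beta}{\Delta}\ge0,\qquad
|M_2|^2=\frac{\Sigma-\Delta z}{2},\qquad|\mu|^2=\frac{\Sigma+\Delta z}{2}.
\label{eq:uv}
\ee
The determinant gives $|M_2\mu-M_W^2\sin2\beta|=m_1m_2$. By the triangle inequality, this can be solved for the phase of $M_2\mu$ if and only if
\be
4(m_1m_2-M_W^2\sin2\beta)^2\le\Sigma^2-\Delta^2z^2\le4(m_1m_2+M_W^2\sin2\beta)^2 .
\label{eq:V}
\ee
Let ${\cal V}(\beta)$ be the set of $v=(1-\delta-z)/2$ with $z$ satisfying Eq.~(\ref{eq:V}). Every such $v$ is realized: the squared moduli in Eq.~(\ref{eq:uv}) are non-negative, and with the phase just found $X$ has singular values $m_1,m_2$. The set consists of at most two intervals. The lighter chargino is wino-like for $z>0$ and higgsino-like for $z<0$. The equalities in Eq.~(\ref{eq:V}) correspond to real $M_2\mu$.

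Now put $c_t=|R_{1L}|$, $s_t=|R_{1R}|$, $\varphi=\arg(R_{1L}V_{11}^*R_{1R}^*V_{12})$ and
\be
G_*=g^2(1-v)+y_t^2v .
\ee
We square Eq.~(\ref{eq:A}). The gaugino-higgsino interference cancels in a sum over $i$, because $V$ is unitary, and in a sum over $a$, because $R$ is unitary. We obtain
\ba
G_{\rm tot}\equiv\sum_{a,i}G_{ai}&=&g^2+y_t^2+y_b^2,\label{eq:S0}\\
G_{11}+G_{21}&=&G_*+y_b^2u,\label{eq:S1}\\
G_{11}+G_{12}&=&c_t^2(g^2+y_b^2)+s_t^2y_t^2,\label{eq:S2}\\
G_{11}&=&c_t^2\big[g^2(1-v)+y_b^2u\big]+s_t^2y_t^2v-2c_ts_t\,gy_t\sqrt{v(1-v)}\cos\varphi .\label{eq:S3}
\ea
The left-hand sides determine all the $G_{ai}$. Since $R$ is arbitrary, $c_t$ and $\varphi$ vary freely and independently of $v$. We have thus shown the following.

\emph{Four numbers $G_{ai}$ arise from an MSSM point with the given masses and $\tan\beta$ if and only if Eqs.~(\ref{eq:S0})--(\ref{eq:S3}) hold for some $v\in{\cal V}(\beta)$, $c_t\in[0,1]$ and real $\varphi$, with $u=v+\delta$ and $s_t^2=1-c_t^2$.}

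This holds for any positive values of $g,y_t,y_b$. We now apply it, with Eq.~(\ref{eq:y}), to four experimental situations.

\medskip
\noindent\emph{(a) Only the lightest pair is observed.}
Eq.~(\ref{eq:S3}) is the expectation value, in a unit vector, of the matrix
\be
\begin{pmatrix}g^2(1-v)+y_b^2u&-gy_t\sqrt{v(1-v)}\\-gy_t\sqrt{v(1-v)}&y_t^2v\end{pmatrix}.
\ee
Its trace is $T=G_*+y_b^2u$ and its determinant is $y_t^2y_b^2uv$. As the stop mixing varies, $G_{11}$ fills the interval between the eigenvalues, and real mixing already suffices. The exact range of $G_{11}$ is therefore
\be
\bigcup_{v\in{\cal V}(\beta)}[\lambda_-,\lambda_+],\qquad
\lambda_\pm=\tfrac12\Big(T\pm\sqrt{T^2-4y_t^2y_b^2uv}\Big).
\label{eq:range}
\ee
The minimum $\lambda_-=y_t^2y_b^2uv/\lambda_+$ explains the dip seen numerically in~\cite{ew}. It is an exact zero only if $y_buv=0$.

The condition $\lambda_-\le G_{11}\le\lambda_+$ says that the characteristic polynomial is non-positive at $G_{11}$. This condition is linear in $y_b^2$:
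\be
G_{11}(G_{11}-G_*)\le y_b^2\,u\,(G_{11}-y_t^2v).
\label{eq:one}
\ee
At given $u>0$, $v$ and $y_t$ there are three cases.
\begin{itemize}
\item If $G_{11}>G_*$, Eq.~(\ref{eq:one}) is a lower bound on $y_b$.
\item If $G_{11}<y_t^2v$, it is an upper bound on $y_b$.
\item If $y_t^2v\le G_{11}\le G_*$, it holds for every $y_b$.
\end{itemize}
The rate $K_{11}G_*$ is thus the precise form of the threshold anticipated in~\cite{ew}.

The third case leads to a blind window that covers all $\tan\beta$. Assume $m_2-m_1\ge2M_W$. The upper inequality in Eq.~(\ref{eq:V}) gives
\[
z^2\ge\frac{\Sigma^2-4(m_1m_2+M_W^2\sin2\beta)^2}{\Delta^2}\ge1-\frac{4M_W^2}{(m_2-m_1)^2}\ge0 .
\]
For every $\beta$ there is then a solution with $z\ge0$ and real $M_2\mu$, obtained by saturating the first inequality. Since $\delta\ge0$, it has
\be
v\le v_0\equiv\frac12\left(1-\sqrt{1-\frac{4M_W^2}{(m_2-m_1)^2}}\right).
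\ee
Moreover $g^2\le y_t^2\le2h_t^2$, so that $y_t^2v\le2h_t^2v_0$ and $G_*\ge g^2$. We conclude:

\emph{If $m_2-m_1\ge2M_W$, every value in the interval $2h_t^2v_0\le G_{11}\le g^2$ occurs for every $\tan\beta\ge1$, with the same four masses and with real parameters.}

As an illustration take $g^2=0.41$, $h_t=0.86$ and $m_2-m_1=500$~GeV. The window extends from $0.1\,g^2$ to $g^2$. Inside it the lightest rate alone cannot measure $\tan\beta$, whatever its precision, unless more is known about the mixing. In the benchmark comparisons of~\cite{source} that knowledge is supplied by mSUGRA.

\medskip
\noindent\emph{(b) The lighter stop is observed with both charginos.}
If $y_t^2\ne g^2+y_b^2$, Eq.~(\ref{eq:S2}) gives
\be
c_t^2=\frac{G_{11}+G_{12}-y_t^2}{g^2+y_b^2-y_t^2}.
\label{eq:ct}
\ee
A value of $\tan\beta$ is then allowed if and only if $0\le c_t^2\le1$ and, for some $v\in{\cal V}(\beta)$,
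\be
\Big\{G_{11}-c_t^2\big[g^2(1-v)+y_b^2(v+\delta)\big]-s_t^2y_t^2v\Big\}^2\le4c_t^2s_t^2\,g^2y_t^2\,v(1-v).
\label{eq:two}
\ee
This is a quadratic inequality in $v$. In the exceptional case $y_t^2=g^2+y_b^2$, one needs $G_{11}+G_{12}=y_t^2$ together with Eq.~(\ref{eq:one}). In the pure wino limit $u,v\to0$, the inequality becomes the equation $y_b^2=y_t^2+g^2(G_{12}-y_t^2)/G_{11}$, which is free of the stop mixing.

\medskip
\noindent\emph{(c) All four rates are observed.}
Eq.~(\ref{eq:S0}) contains no mixing angle or phase. It reads
\[
Q\equiv G_{\rm tot}-g^2-h_t^2-h_b^2=h_t^2\cot^2\beta+h_b^2\tan^2\beta .
\]
Every spectrum therefore obeys $G_{\rm tot}\ge g^2+(h_t+h_b)^2$, and
\be
\tan^2\beta=\frac{Q\pm\sqrt{Q^2-4h_t^2h_b^2}}{2h_b^2}.
\label{eq:tb}
\ee
The two solutions for $\tan\beta$ have product $h_t/h_b$.

For each solution, Eq.~(\ref{eq:S1}) is linear in $v$ with slope $y_t^2+y_b^2-g^2>0$, and so determines $v$. Eq.~(\ref{eq:ct}) then gives $c_t$, and Eq.~(\ref{eq:S3}) gives $\cos\varphi$. Finally, Eq.~(\ref{eq:uv}) and the determinant give $|M_2|$, $|\mu|$ and $\cos\arg(M_2\mu)$. The solution is acceptable exactly when $v\in{\cal V}(\beta)$, $0\le c_t^2\le1$ and $|\cos\varphi|\le1$. If the coefficient of $c_t^2$ or of a cosine vanishes, the corresponding equation becomes a consistency condition instead.

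\emph{The four unpolarized rates thus fix $\tan\beta$, $|M_2|$ and $|\mu|$, and generically the stop mixing angle and the cosines of both phases, up to at most a twofold ambiguity.}

Differentiating Eq.~(\ref{eq:S0}) gives the sensitivity,
\be
\left|\frac{d\ln\tan\beta}{d\ln G_{\rm tot}}\right|=\frac{G_{\rm tot}}{2\,|h_b^2\tan^2\beta-h_t^2\cot^2\beta|}.
\ee
With the values above and $h_b=h_t/60$, this factor is $3.6$, $45$, $3.6$ and $1.6$ for $\tan\beta=2$, $10$, $30$ and $50$. The sum rule is useful at small and at large $\tan\beta$, but not near $\sqrt{h_t/h_b}\simeq8$.

\medskip
\noindent\emph{(d) The chargino helicities are also measured.}
This possibility was raised in~\cite{source}. Eq.~(\ref{eq:hel}) separates $|A^L_{ai}|^2$ from $|A^R_{ai}|^2$ in any region where $K^+_{ai}\ne K^-_{ai}$, and Appendix~A shows that such regions exist. The same unitarity sums now give
\be
\frac{\sum_{a,i}|A^R_{ai}|^2}{\sum_{a,i}|A^L_{ai}|^2}=\frac{y_b^2}{g^2+y_t^2}
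=\frac{h_b^2(1+\tan^2\beta)}{g^2+h_t^2(1+\cot^2\beta)} .
\label{eq:ratio}
\ee
The right-hand side is strictly increasing, so $\tan\beta$ is determined uniquely. Any normalization error common to the rates cancels, and so does the QCD running.

At large $\tan\beta$, threshold corrections replace $y_b$ by $y_b/(1+\epsilon_b\tan\beta)$~\cite{carena}. Eqs.~(\ref{eq:S0})--(\ref{eq:two}) are unchanged in terms of the corrected $y_b$. For a fixed real $\epsilon_b$ one finds
\[
\frac{d\ln y_b}{d\tan\beta}=\frac{\tan\beta-\epsilon_b}{(1+\tan^2\beta)(1+\epsilon_b\tan\beta)} .
\]
Uniqueness in case (d) therefore persists if $|\epsilon_b|<1$ and $1+\epsilon_b\tan\beta>0$. If $\epsilon_b$ is unknown, what is measured at large $\tan\beta$ is the corrected $y_b$.

\section{Conclusions}

The $\tan\beta$ dependence observed at benchmark points in~\cite{source} can be described exactly for every stop and chargino spectrum, including CP phases. The lightest rate has the range~(\ref{eq:range}), and in a wide window it says nothing about $\tan\beta$. The four rates give $\tan\beta$ through Eq.~(\ref{eq:tb}), and the helicity ratio~(\ref{eq:ratio}) makes the answer unique. QCD corrections enter these statements only through the kernels. Eq.~(\ref{eq:h}) determines the threshold behaviour of those kernels at NNLL accuracy.

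Three things remain outside this work. A gluino comparable in mass to the stops adds to $h(r)$ an infrared-finite term that depends on the spectrum and the mixing; it is contained in the calculation of~\cite{jin} and has not been extracted here. We have not matched Eq.~(\ref{eq:nnll}) to NLO or evaluated hadronic rates numerically. Nor have we studied backgrounds or the measurement of the helicities, and the heavier channels may well require a collider beyond LHC.

\appendix
\section{Born level helicity kernels}

Let $p=\sqrt s/2$ and $p'$ be the initial and final c.m. momenta, $\theta$ the angle between the stop and the $b$ quark, and $D=E_{\tilde t}+p'\cos\theta$. We set $m_b=0$ in the amplitudes $F_{\lambda_b\lambda_g\lambda_\chi}$ of Appendix~A of~\cite{source} and add the two channels. In units of $g_sA^L/(\sqrt p\,D)$ the result is
\ba
F_{--+}=-\sqrt{E_\chi+p'}\,(E_{\tilde t}-p')\sin\frac\theta2,&\quad&
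F_{-++}=-\sqrt{E_\chi+p'}\;p'\sin\theta\cos\frac\theta2,\nonumber\\
F_{---}=\sqrt{E_\chi-p'}\,(E_{\tilde t}+p')\cos\frac\theta2,&\quad&
F_{-+-}=-\sqrt{E_\chi-p'}\;p'\sin\theta\sin\frac\theta2 .
\ea
The partonic kernels at any energy are therefore
\be
\frac{d\hat K^\pm}{d\cos\theta}=\frac{\alpha_s\,p'(E_\chi\pm p')}{96\,s^2D^2}
\Big[(1\mp\cos\theta)(E_{\tilde t}\mp p')^2+(1\pm\cos\theta)\,p'^2\sin^2\theta\Big].
\ee
Near threshold their sum tends to $\alpha_sm_ip'/(48s^2)$, so the production is $S$-wave. At high energy and fixed angle the sum tends to $\alpha_s\sin^2(\theta/2)/(96s)$, and $\hat K^-/\hat K^+\to0$. Both limits agree with~\cite{source}.

\section{One-loop QCD corrections at threshold}

We work in $d=4-2\epsilon$ dimensions and set $s=M^2=\bar\mu^2=1$. Let $p_1$ and $p_2$ be the quark and gluon momenta, and $P=p_1+p_2$. The stop momentum is $k=\rho P$, where
\[
\rho=\frac1{1+r},\qquad\bar\rho=1-\rho,\qquad\kappa=\rho-\bar\rho .
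\]
We choose the gluon polarization $e$ with $e\cdot p_1=e\cdot p_2=0$. Then $e\cdot k=0$, and every diagram that is reducible through the $u$-channel stop propagator vanishes. Omitting the chargino spinor and its vertex, the Born amplitude is $-g_sT^c\slashed p_2\slashed e\,u_b$.

The loop denominators are
\ba
&&D_0=\ell^2,\qquad D_1=q_1^2,\qquad D_2=q_2^2,\qquad D_3=(k-\ell)^2-\rho^2,\nonumber\\
&&D_4=(k-p_2-\ell)^2-\rho^2,\qquad D_5=(\ell+p_2)^2,
\ea
with $q_1=p_1-\ell$ and $q_2=P-\ell$. We define
\[
\av{f}_{ij\dots}=\frac1{r_\Gamma}\int\frac{d^d\ell}{i\pi^{d/2}}\frac{f}{D_iD_j\cdots},\qquad
r_\Gamma=\frac{\Gamma^2(1-\epsilon)\Gamma(1+\epsilon)}{\Gamma(1-2\epsilon)} .
\]
Writing $\ell=\eta p_1+\xi p_2+\ell_\perp$ and $w=\ell_\perp^2$, one has
\be
\xi=D_0-D_1,\qquad\eta=D_5-D_0=1+D_1-D_2=\rho+D_4-D_3,\qquad w=D_0-\xi\eta .
\label{eq:red}
\ee

Eight diagrams remain, and they are listed in Table~\ref{tab}. Diagram 1 is the quark self-energy, 2 and 3 are the quark-gluon vertices, and 4 is the chargino vertex. Diagrams 5, 6 and 7 are the boxes, with the external gluon attached to the quark, the stop and the virtual gluon. Diagram 8 contains the two-gluon stop vertex.

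We use Feynman propagators and the background-field three-gluon vertex~\cite{abbott}
\[
{\cal G}_{\nu\lambda}=2\,e\cdot\ell\,g_{\nu\lambda}+2(p_{2\nu}e_\lambda-e_\nu p_{2\lambda}).
\]
The ordinary vertex has two more terms. The one proportional to $e_\nu\ell_\lambda$ integrates to zero, and the one proportional to $(\ell+p_2)_\nu e_\lambda$ cancels between diagrams 3 and 7.

\begin{table}[h]
\begin{tabular}{ccccc}
\hline\hline
$j$&colour&denominators&string acting on $u_b$&$N_j$\\ \hline
1&$C_F$&02&$\slashed P\gamma^\lambda\slashed q_2\gamma_\lambda\slashed P\slashed e$&$-(1-\epsilon)$\\
2&$C_X$&012&$\slashed P\gamma^\lambda\slashed q_2\slashed e\slashed q_1\gamma_\lambda$&$2(1-\eta)[1-(1-\epsilon)\xi]-2\epsilon w$\\
3&$C_A/2$&015&$\slashed P\gamma^\nu\slashed q_1\gamma^\lambda{\cal G}_{\nu\lambda}$&$2w-2(1-\eta)$\\
4&$C_F$&023&$\slashed q_2\slashed n\slashed P\slashed e$&$\frac\kappa2(1-D_0+D_2)+D_2$\\
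5&$C_X$&0123&$\slashed q_2\slashed e\slashed q_1\slashed n$&$(1-\xi)(2\rho D_2-\kappa D_1)-\frac{2\rho\epsilon w}{1-\epsilon}$\\
6&$C_X$&0134&$-2\,e\cdot\ell\,\slashed q_1\slashed n$&$-\frac{2\rho w}{1-\epsilon}$\\
7&$C_A/2$&0145&$(n-p_2)^\nu\slashed q_1\gamma^\lambda{\cal G}_{\nu\lambda}$&$\frac{2\rho w}{1-\epsilon}-\xi(2\rho-\eta)$\\
8&$C_F+C_X$&014&$-\slashed q_1\slashed e$&$\xi$\\
\hline\hline
\end{tabular}
\caption{One-loop diagrams at threshold. Here $n=2k-\ell$ and $C_X=C_F-C_A/2$.}
\label{tab}
\end{table}

Under the integral, each string reduces to $N_j\,\slashed p_2\slashed e\,u_b$. To see this, use $\slashed p_1u_b=0$, $\slashed p_1\slashed p_2u_b=u_b$ and
\[
\slashed q_1\slashed n\,u_b=\big[D_1+2\rho(1-\eta)-2\rho\,\slashed\ell_\perp\slashed p_2\big]u_b .
\]
Terms odd in $\ell_\perp$ drop out, and the transverse average gives
\[
(e\cdot\ell)\,\slashed\ell_\perp\to\frac{w\,\slashed e}{2(1-\epsilon)},\qquad
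\slashed\ell_\perp\slashed e\,\slashed\ell_\perp\to\frac{\epsilon\,w\,\slashed e}{1-\epsilon}.
\]
In diagrams 1 and 4 the denominators depend only on $P$, so a term linear in $\ell$ is projected on $P$. Relative to the Born amplitude, diagram $j$ contributes $a_s\,r_\Gamma e^{\gamma_E\epsilon}$ times its colour factor times $I_j=\av{N_j}$.

The bubbles $01$, $12$ and $05$ are scaleless and vanish. The others that we need are
\ba
&&\av1_{02}=\av1_{15}=B_s,\qquad\av1_{03}=B(1),\nonumber\\
&&\av1_{13}=\av1_{04}=B(-r),\qquad\av1_{14}=B(r^2),
\ea
where
\be
B_s=\frac1\epsilon+2+i\pi,\qquad B(y)=\frac1\epsilon+2+2\ln(1+r)+\frac{1-y}{y}\ln(1-y).
\ee
For $r>1$ the prescription is $r\to r+i0$. The divergent triangles are standard~\cite{ez}. With $T_s=\av1_{015}$ and $T_t=\av1_{013}=\av1_{045}$, they become
\be
T_s=\frac1{\epsilon^2}+\frac{i\pi}{\epsilon}-\frac{\pi^2}{2},\qquad
2\rho\,T_t=-\frac1{\epsilon^2}-\frac{\pi^2}{6}-2\Li(-r).
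\ee

Two finite triangles with two stop lines also occur. If their other two invariants are $\rho^2y_1$ and $\rho^2y_2$, Feynman parametrization gives the average of $\ln(1-y)/(\rho^2y)$ over $y\in[y_1,y_2]$. Hence
\[
\rho\av1_{034}=\Li(-r)-\frac{\pi^2}{6},\qquad\bar\rho\av1_{134}=\Li(-r)-\Li(r^2).
\]
Since $\Li(r^2)=2\Li(r)+2\Li(-r)$, their sum is $-\Lambda$, with
\be
\Lambda=\frac{\pi^2}{6}+2\Li(r).
\ee

Eq.~(\ref{eq:red}) now reduces all the numerators. For the triangles it gives
\ba
&&\av\xi_{012}=\av{1-\eta}_{012}=\av\eta_{015}=-B_s,\qquad
\av w_{012}=\av w_{015}=-\av{\xi(1-\eta)}_{012}=\tfrac12B_s,\nonumber\\
&&\av\xi_{013}=B(-r)-B(1),\qquad\av\xi_{014}=B(r^2)-B(-r).
\ea
We also define the finite integral
\[
J=\av{1-\xi}_{023}=\tfrac12\av{1-D_0+D_2}_{023}=-\av\xi_{145}.
\]
The second form follows from the symmetry $\xi\leftrightarrow\eta$, and the third from the shift $\ell\to\ell-p_2$. For the boxes we find
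\ba
\av w_{0134}&=&-\Lambda+\av\xi_{014}-\av\xi_{013},\qquad\av w_{0123}=J+\av\xi_{013},\nonumber\\
\av{\xi\eta}_{0145}&=&J+\av\xi_{014},\qquad\av w_{0145}=\av1_{023}-\av{\xi\eta}_{0145}.
\ea
All of these are finite, so we may set $\epsilon=0$ in $N_5$, $N_6$ and $N_7$. In particular $N_7=2\rho D_1-\kappa\,\xi\eta$. Up to $O(\epsilon)$, the results are
\ba
I_1&=&1-B_s,\qquad I_2=-2-B_s,\qquad I_3=-B_s-2T_s,\qquad I_4=B(1)+\kappa J,\nonumber\\
I_5&=&2\rho\,[T_t+B(1)-B(-r)]-\kappa J,\nonumber\\
I_6&=&2\rho\,[\Lambda+2B(-r)-B(1)-B(r^2)],\nonumber\\
I_7&=&2\rho\,T_t-\kappa I_8-\kappa J,\qquad I_8=B(r^2)-B(-r).
\ea
Because $C_F=C_X+C_A/2$, the integral $J$ cancels in the colour-weighted sum, which is
\be
C_F\big[B(1)-2B_s+2\bar\rho\,I_8+2\rho\,T_t\big]-C_AT_s+C_A-C_F+2\rho\,C_X\Lambda .
\ee

There are no further contributions from the external legs. The massless self-energies are scaleless, and heavy loops on the gluon leg cancel against the decoupling of $\alpha_s$. The momentum-dependent part of the stop self-energy is proportional to $(k^2+\rho^2)\av1_{03}$. Its derivative vanishes on shell, since there $\partial\av1_{03}/\partial k^2=-\av1_{03}/(2\rho^2)$ in any dimension.

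We multiply the sum by $r_\Gamma e^{\gamma_E\epsilon}=1-\pi^2\epsilon^2/12+\dots$ and add $-(\beta_0+3C_F)/(2\epsilon)$, the $\overline{\rm MS}$ counterterms of $g_s$ and $A^{L,R}$. The renormalized amplitude is the Born one times $1+a_sf$, with
\ba
f&=&-\frac{C_F+C_A}{\epsilon^2}-\frac1\epsilon\left(\frac{5C_F+\beta_0}{2}+i\pi C_A\right)
+C_A\left(1+\frac{7\pi^2}{12}\right)+\frac{2C_F-C_A}{1+r}\,\Lambda\nonumber\\
&&+\,C_F\left[-3-\frac{\pi^2}{12}-2i\pi+4\ln(1+r)+2\,\frac{1-r}{r}\ln(1-r^2)-2\Li(-r)\right].
\ea
Twice the real part of the finite terms is Eq.~(\ref{eq:h}).

The poles provide a check. They coincide, including the imaginary part, with the general prediction of~\cite{bn} for two massless partons and one massive triplet at rest. Their real coefficients, $-13/3$ and $-43/6$, also equal the threshold values of $A_2^V$ and $A_1^V$ in Eq.~(5) of the second paper of~\cite{jin}.

\begin{thebibliography}{99}
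\bibitem{source} M.~Beccaria, G.~Macorini, L.~Panizzi, F.~M.~Renard and C.~Verzegnassi, Phys.\ Rev.\ D {\bf 74} (2006) 093009 [hep-ph/0610075].
\bibitem{jin} L.~G.~Jin, C.~S.~Li and J.~J.~Liu, Eur.\ Phys.\ J.\ C {\bf 30} (2003) 77 [hep-ph/0210362]; Phys.\ Lett.\ B {\bf 561} (2003) 135 [hep-ph/0307390].
\bibitem{ew} M.~Beccaria, G.~Macorini, E.~Mirabella, L.~Panizzi, F.~M.~Renard and C.~Verzegnassi, arXiv:0812.4375.
\bibitem{bozzi} G.~Bozzi, B.~Fuks, B.~Herrmann and M.~Klasen, Nucl.\ Phys.\ B {\bf 787} (2007) 1 [arXiv:0704.1826].
\bibitem{hikasa} K.~Hikasa, J.~Li, L.~Wu and J.~M.~Yang, arXiv:1505.06006.
\bibitem{fiaschi} J.~Fiaschi, B.~Fuks, M.~Klasen and A.~Neuwirth, JHEP {\bf 06} (2022) 130 [arXiv:2202.13416].
\bibitem{choi} S.~Y.~Choi {\it et al.}, hep-ph/9812236; hep-ph/0002033.
\bibitem{kneur} J.-L.~Kneur and G.~Moultaka, hep-ph/9907360.
\bibitem{rolb} K.~Rolbiecki, J.~Tattersall and G.~Moortgat-Pick, arXiv:0909.3196.
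\bibitem{bfs} M.~Beneke, P.~Falgari and C.~Schwinn, arXiv:0907.1443; arXiv:1007.5414. For a summary see Sec.~2 of M.~Beneke, P.~Falgari, S.~Klein and C.~Schwinn, arXiv:1109.1536.
\bibitem{cms} M.~Czakon, A.~Mitov and G.~Sterman, Phys.\ Rev.\ D {\bf 80} (2009) 074017 [arXiv:0907.1790].
\bibitem{bcfms} M.~Beneke, M.~Czakon, P.~Falgari, A.~Mitov and C.~Schwinn, Phys.\ Lett.\ B {\bf 690} (2010) 483 [arXiv:0911.5166].
\bibitem{carena} M.~Carena, D.~Garcia, U.~Nierste and C.~E.~M.~Wagner, Nucl.\ Phys.\ B {\bf 577} (2000) 88.
\bibitem{guasch} J.~Guasch, S.~Pe\~naranda and R.~S\'anchez-Florit, arXiv:0812.1114.
\bibitem{bnx} T.~Becher, M.~Neubert and G.~Xu, JHEP {\bf 07} (2008) 030 [arXiv:0710.0680].
\bibitem{bn} T.~Becher and M.~Neubert, Phys.\ Rev.\ D {\bf 79} (2009) 125004 [arXiv:0904.1021].
\bibitem{mvv} S.~Moch, J.~A.~M.~Vermaseren and A.~Vogt, hep-ph/0403192.
\bibitem{abbott} L.~F.~Abbott, Nucl.\ Phys.\ B {\bf 185} (1981) 189.
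\bibitem{ez} R.~K.~Ellis and G.~Zanderighi, arXiv:0712.1851.
\end{thebibliography}

\end{document}
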